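\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\wt}{\widetilde{\otimes}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Destruction and preservation of unconditionality]{Destruction and preservation of unconditionality in tensor products and ideals of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Destruction Test of Carando and Galicer holds with no assumption on the space: a tensor norm destroys unconditionality exactly when its tensor powers of \emph{every} infinite dimensional Banach space fail the Gordon-Lewis property. In the opposite direction, we construct a tensor norm of each order that preserves unconditional bases, local unconditional structure and, up to isomorphism, real Banach lattices. We also settle Dineen's problem for arbitrary spaces: if $E$ is infinite dimensional and $n\ge2$, the space of $n$-homogeneous polynomials on $E$ has no unconditional basis, and is not even complemented in a separable Banach lattice.
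\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Gordon and Lewis \cite{GL} it has been known that tensor products tend to lose the unconditional structure of their factors. Pisier \cite{Pi78} and Sch\"utt \cite{Sch} proved that, when the factors have unconditional bases, the Gordon-Lewis property of the product already forces the monomials to be unconditional. Defant, D\'iaz, Garc\'ia and Maestre \cite{DDGM} carried this over to full and symmetric products of any order. Behind their work lies Dineen's problem \cite{Din}: can the space $\PP^n(E)$ of $n$-homogeneous polynomials on an infinite dimensional space have an unconditional basis? Defant and Kalton \cite{DK} showed that it cannot if $E$ has an unconditional basis. Carando and Galicer \cite{CG} obtained the same answer when $E'$ has one, which is the case in Dineen's formulation.

The main theorem of \cite{CG} is the Destruction Test. It says that a tensor norm $\alpha$ fails to produce an unconditional basis in $(\wt^nE,\alpha)$, for all $E$ with unconditional basis, if and only if it differs from $\varepsilon$ on $c_0$, from the Hilbert-Schmidt norm on $\ell_2$, and from $\pi$ on $\ell_1$. Much less is known about norms that preserve unconditionality. P\'erez-Garc\'ia and Villanueva \cite{PV04} proved that none of Grothendieck's natural norms does. The best positive result we know is due to Defant and P\'erez-Garc\'ia \cite{DP}, who found a tensor norm for which products of $\mathcal L_p$-spaces have local unconditional structure.

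Our first result removes the basis from the Destruction Test. The same three conditions imply that $(\wt^nE,\alpha)$ fails the Gordon-Lewis property for every infinite dimensional $E$, and that its Gordon-Lewis constant tends to infinity with $\dim E$, uniformly over all spaces (Theorem~\ref{test}). This covers all nontrivial injective and projective norms, full or symmetric. The proof is short, and rests on a known fact about $K$-convexity.

We then turn to the other end of the test, and show that \emph{there is a tensor norm that preserves unconditionality for all spaces} (Theorem~\ref{pres}). The unconditional constant of the monomials is at most $K_G^n$, where $K_G$ is Grothendieck's constant, and no tensor norm can do better than $K_G^{(n-1)/2}$. The same norm preserves local unconditional structure and real Banach lattices. So the conclusion of \cite{DP} holds, for a different norm, on the largest possible class of factors. The main tool is a weighted Hilbert space estimate of the kind found by Kalton, Lorist and Weis \cite{KLW}.

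Finally, we prove that \emph{$\PP^n(E)$ has no unconditional basis for any infinite dimensional $E$ and any $n\geq2$} (Theorem~\ref{dineen}). This does not follow from \cite{DK,CG}, because a basis of $\PP^n(E)$ only tells us that $E'$ is complemented in a space with unconditional basis. We get around this with a structure theorem for complemented subspaces of Banach lattices, which applies to a wide class of polynomial ideals. Two finer questions are left open, in Remarks~\ref{const} and~\ref{open}.

Our general references are \cite{DF} for tensor norms, \cite{Flo} for polynomial ideals, and \cite{DJT,LT,TJ} for Banach space theory.

\section{Preliminaries}

Scalars are real or complex, and $n\ge2$. A \emph{full tensor norm} of order $n$ assigns to Banach spaces $E_1,\dots,E_n$ a norm $\varepsilon\le\alpha\le\pi$ on $\otimes_{i=1}^nE_i$, in such a way that $\|\otimes_iT_i\|\le\prod_i\|T_i\|$ for all operators $T_i$ (the metric mapping property). An \emph{s-tensor norm} is the analogous object on the symmetric products $\otimes^{n,s}E$, lying between $\varepsilon_s$ and $\pi_s$. All tensor norms are finitely generated: the norm of a tensor is the infimum of its norms in the products of finite dimensional subspaces that contain it. Thus it is enough to define a tensor norm on finite dimensional spaces. A norm is \emph{nontrivial} if it is equivalent to neither $\varepsilon$ nor $\pi$ (respectively, $\varepsilon_s$ nor $\pi_s$). It is \emph{injective} if it respects isometric embeddings, and \emph{projective} if it respects quotient maps.

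We say that $F$ is \emph{$C$-complemented} in $E$ if $id_F=vu$ with $u:F\to E$, $v:E\to F$ and $\|u\|\|v\|\le C$. The space $E$ \emph{contains $(\ell_p^m)_m$ uniformly complemented} if this holds for all $F=\ell_p^m$ with a single $C$. By local reflexivity, if a finite dimensional $F$ is $C$-complemented in $E'$, then $F'$ is $2C$-complemented in $E$.

The \emph{Gordon-Lewis constant} $gl(E)$ is the least $C$ such that $\gamma_1(v)\le C\pi_1(v)$ for all $v:E\to\ell_2$. Here $\gamma_1$ is the $L_1$-factorization norm and $\pi_r$ is the $r$-summing norm. The space has the \emph{Gordon-Lewis property} if $gl(E)<\infty$. It has \emph{local unconditional structure} (l.u.st.) if the inclusions of its finite dimensional subspaces factor, with uniformly bounded norms, through finite dimensional spaces with $1$-unconditional bases.

We use the following facts from \cite[Chapter 17]{DJT}. Both properties pass to complemented subspaces, and each holds for $E$ if and only if it holds for $E'$. If $F$ is $C$-complemented in $E$, then $gl(F)\le C\,gl(E)$. L.u.st.\ implies the Gordon-Lewis property. Finally, $E$ has l.u.st.\ if and only if $E''$ is isomorphic to a complemented subspace of a Banach lattice.

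Let $\sigma_2$ be the Hilbert-Schmidt norm. The Destruction Test involves three conditions on a full tensor norm $\alpha$:
\[
(T_1)\ \ \alpha\sim\pi\text{ on }\otimes^n\ell_1,\qquad
(T_2)\ \ \alpha\sim\sigma_2\text{ on }\otimes^n\ell_2,\qquad
(T_\infty)\ \ \alpha\sim\varepsilon\text{ on }\otimes^nc_0 .
\]
They have obvious versions for s-tensor norms. For a maximal Banach ideal $\QQ^n$ of $n$-homogeneous polynomials, $(T_1)$, $(T_2)$ and $(T_\infty)$ stand respectively for
\[
\QQ^n(\ell_1)=\PP^n(\ell_1),\qquad \QQ^n(\ell_2)=\PP^n_{HS}(\ell_2),\qquad \QQ^n(c_0)=\PP^n_I(c_0),
\]
where $\PP^n_{HS}$ and $\PP^n_I$ denote the Hilbert-Schmidt and the integral polynomials. Recall that $\QQ^n$ is \emph{maximal} if a polynomial belongs to it as soon as its restrictions to finite dimensional subspaces have bounded $\QQ^n$-norms; its norm is then the supremum of these.

The next theorem collects results of \cite{Pi78,Sch,DDGM,PV04,PV05} and \cite[Sections 2 and 3]{CG}.

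\begin{theorem}\label{known}
\textup{(a)} If $E_1,\dots,E_n$ have $1$-unconditional bases, the unconditional constant of the monomials in $(\wt_iE_i,\alpha)$ is at most $2^{n+1}gl(\wt_iE_i,\alpha)$.

\textup{(b)} Let $p\in\{1,2,\infty\}$. If $\sup_mgl(\otimes^n\ell_p^m,\alpha)<\infty$, then $\alpha$ satisfies $(T_p)$. The same is true for s-tensor norms.

\textup{(c)} Let $p\in\{1,2,\infty\}$. If $\QQ^n$ is maximal and $\sup_mgl(\QQ^n(\ell_p^m))<\infty$, then $\QQ^n$ satisfies $(T_p)$.
\end{theorem}

We also need three theorems of local theory.

\begin{theorem}\label{local}
\textup{(a) (Maurey-Pisier \cite{MP})} For each $m$ there are $q,c<\infty$ such that every space with no subspace $2$-isomorphic to $\ell_\infty^m$ has cotype $q$ with constant $c$.

\textup{(b) (Maurey; \cite[Theorem 11.14]{DJT})} If $Y$ has cotype $q$ and $q<r<\infty$, every operator $u:C(K)\to Y$ satisfies $\pi_r(u)\le c\|u\|$, where $c$ depends only on $q$, $r$ and the cotype constant.

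\textup{(c) (Figiel-Tomczak-Jaegermann, Pisier; \cite[Theorem 19.3]{DJT})} If $Y$ is $K$-convex, there is $C$ such that, for each $m$, every subspace of large enough dimension contains a $2$-isomorphic copy of $\ell_2^m$ that is the range of a projection on $Y$ of norm at most $C$.
\end{theorem}

\begin{remark}\label{down}
Each $E_i$ is $1$-complemented in $(\wt_iE_i,\alpha)$, provided the factors are nonzero. Moreover, $E$ is $c_n$-complemented in $(\wt^{n,s}E,\beta)$ and $E'$ is $c_n$-complemented in $\QQ^n(E)$, with $c_n$ depending only on $n$. Indeed, take unit vectors $e\in E$, $e'\in E'$ with $e'(e)=1$. Send $x$ to the symmetrization of $x\otimes e\otimes\dots\otimes e$, and come back with $id\otimes e'\otimes\dots\otimes e'$. The composition is $x\mapsto\frac1n(x+(n-1)e'(x)e)$, whose inverse is $y\mapsto ny-(n-1)e'(y)e$. For ideals, use in the same way $x'\mapsto x'(e')^{n-1}$ and $P\mapsto\check P(\cdot,e,\dots,e)$, where $\check P$ is the symmetric $n$-linear form of $P$.
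\end{remark}

\section{Destruction of unconditionality}

\begin{theorem}\label{test}
\textbf{Destruction Test for arbitrary spaces.} For a full tensor norm $\alpha$ of order $n$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ satisfies none of $(T_1)$, $(T_2)$, $(T_\infty)$.
\item $(\wt^nE,\alpha)$ fails the Gordon-Lewis property for every infinite dimensional Banach space $E$.
\item $\inf\{gl(\wt^nE,\alpha):\dim E\ge m\}\to\infty$ as $m\to\infty$.
\end{enumerate}
The same equivalences hold for s-tensor norms and symmetric products.
\end{theorem}

The proof in \cite{CG} depends on Tzafriri's theorem \cite{Tz}, which finds uniformly complemented $\ell_1^m$, $\ell_2^m$ or $\ell_\infty^m$ in a space with unconditional basis. The Gordon-Lewis property is enough for that conclusion. The essential point, that a Gordon-Lewis space is $K$-convex when it and its dual have finite cotype, is known; see \cite[Section 1]{CN} and \cite[Proposition 1.1]{Ju}. We repeat the argument because we need uniform constants.

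\begin{lemma}\label{tri}
Let $(E_j)$ be Banach spaces with $\sup_jgl(E_j)<\infty$ and $\sup_j\dim E_j=\infty$. There are $p\in\{1,2,\infty\}$ and $C$ such that each $\ell_p^m$ is $C$-complemented in some $E_j$. In particular, an infinite dimensional space with the Gordon-Lewis property contains $(\ell_p^m)_m$ uniformly complemented for some $p\in\{1,2,\infty\}$.
\end{lemma}

\begin{proof}
If every $\ell_\infty^m$ embeds $2$-isomorphically in some $E_j$, the injectivity of $\ell_\infty^m$ gives the claim with $p=\infty$. If this happens for the duals, we get $p=1$. Otherwise, by Theorem~\ref{local}(a), all the $E_j$ and $E_j'$ have a common finite cotype with a common constant.

For $u:\ell_2^m\to Y$ put $\ell(u)=(\EE\|\sum_kg_kue_k\|^2)^{1/2}$, with independent standard Gaussians $g_k$. For $v:Y\to\ell_2^m$ put $\ell^*(v)=\sup\{|\tr(vu)|:\ell(u)\le1\}$. Pietsch's domination theorem gives $\ell(u)\le c_r\pi_r(u)$. By Theorem~\ref{local}(b), there is therefore a constant $c$ such that
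\begin{equation}\label{gap}
\ell(ba)\le c\|a\|\|b\|\quad\text{for }a:\ell_2^m\to C(K),\ b:C(K)\to Y,
\end{equation}
whenever $Y$ is one of the spaces $E_j$, $E_j'$.

Let $v:E_j\to\ell_2^m$, and let $x_1,\dots,x_N\in E_j$ have weak $\ell_1$-norm at most one. Choose unit vectors $h_i$ with $\langle vx_i,h_i\rangle=\|vx_i\|$, and set $uh=\sum_i\langle h,h_i\rangle x_i$. This operator factors contractively through $\ell_\infty^N$, so $\sum_i\|vx_i\|=\tr(vu)\le c\,\ell^*(v)$. Hence $\pi_1(v)\le c\,\ell^*(v)$. Applying \eqref{gap} to the adjoint of an $L_1$-factorization of $v$, we obtain
\[
\ell(v')\le c\,\gamma_1(v)\le c\,gl(E_j)\,\pi_1(v)\le c^2gl(E_j)\,\ell^*(v).
\]
This inequality says that the Gaussian projections on the spaces $L_2(E_j)$ are uniformly bounded \cite[\S12]{TJ}. So the $\ell_2$-sum of the $E_j$ is $K$-convex. Theorem~\ref{local}(c), applied to its subspaces $E_j$, gives the claim with $p=2$.
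\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Clearly (3) implies (2). Also (2) implies (1), since under $(T_1)$, $(T_2)$ or $(T_\infty)$ the corresponding product is isomorphic to $\ell_1$, $\ell_2$ or $c_0$.

If (3) fails, there are spaces $E_j$ with $\dim E_j\ge j$ and $gl(\wt^nE_j,\alpha)\le A$. By Remark~\ref{down}, the constants $gl(E_j)$ are bounded. Let $p$ and $C$ be given by Lemma~\ref{tri}. By the metric mapping property, each $(\otimes^n\ell_p^m,\alpha)$ is $C^n$-complemented in some $(\wt^nE_j,\alpha)$. Thus $gl(\otimes^n\ell_p^m,\alpha)\le C^nA$ for all $m$, and $(T_p)$ holds by Theorem~\ref{known}(b). The symmetric case has the same proof.
\end{proof}

It is shown in \cite[Section 2]{CG} that nontrivial injective and projective norms satisfy condition (1). We deduce:

\begin{corollary}\label{injproj}
For a nontrivial injective or projective tensor norm, full or symmetric, the $n$-fold product of an infinite dimensional Banach space never has the Gordon-Lewis property.
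\end{corollary}

\section{Preservation of unconditionality}

A tensor norm \emph{preserves unconditionality} if the completed product of spaces with unconditional bases always has an unconditional basis. By Theorem~\ref{known}, such a norm satisfies all of $(T_1)$, $(T_2)$, $(T_\infty)$. We now show that such norms exist. Throughout this section, $\kappa=K_G$ is the Grothendieck constant of the scalar field.

\begin{theorem}\label{pres}
For every $n$ there is a full tensor norm $\omega$ of order $n$ with the following properties.
\begin{enumerate}
\item If $E_1,\dots,E_n$ have $1$-unconditional bases, the monomials form a $\kappa^n$-unconditional basis of $(\wt_iE_i,\omega)$.
\item For nonzero spaces, $(\wt_iE_i,\omega)$ has l.u.st.\ if and only if every $E_i$ has l.u.st.
\item If $E_1,\dots,E_n$ are real Banach lattices, $(\wt_iE_i,\omega)$ is isomorphic to a Banach lattice.
\item The restriction of $\omega$ to symmetric tensors is an s-tensor norm that preserves unconditionality, also with constant $\kappa^n$.
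\end{enumerate}
\end{theorem}

By a \emph{finite lattice} we mean $\K^d$ with a norm for which the canonical basis is $1$-unconditional. Moduli, powers and inequalities of vectors are taken coordinatewise. A \emph{multiplier} on a tensor product of finite lattices is an operator that multiplies each monomial by a scalar of modulus at most one.

We need a norm that is stable under both multipliers and tensor products of operators. The plan is to apply these two kinds of maps alternately, any number of times, and to show that the result grows at most exponentially.

Recall Krivine's inequality \cite[Theorem 1.f.14]{LT}: for an operator $T$ between finite lattices,
\begin{equation}\label{kriv}
\Big\|\Big(\sum_l|Ty_l|^2\Big)^{1/2}\Big\|\le\kappa\|T\|\,\Big\|\Big(\sum_l|y_l|^2\Big)^{1/2}\Big\|.
\end{equation}
It holds over both fields. Indeed, if $s=(\sum_l|y_l|^2)^{1/2}$ and $h\geq0$ is a functional of norm one, the matrix $(h(a)T(a,b)s(b))$ has norm at most $\|T\|\|s\|$ from $\ell_\infty$ to $\ell_1$, and Grothendieck's inequality applies to it.

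The following lemma is a finite dimensional variant of the factorization theorem for $\ell^2$-bounded families in \cite[Chapter 2]{KLW}, which in turn descends from work of Maurey, Nikishin and Rubio de Francia. We give a direct proof, which yields the constant we need.

\begin{lemma}\label{weights}
Let $L_1,\dots,L_k$ be finite lattices, and let $T_j:L_j\to L_{j+1}$, $1\le j<k$, be contractions. Let $x\in B_{L_1}$, $x'\in B_{L_k'}$ and $R>1$. There are weights $w_j\ge0$ such that the seminorms $|y|_j=(\sum_aw_j(a)|y(a)|^2)^{1/2}$ on $L_j$ satisfy
\[
|x|_1\le R,\qquad |T_jy|_{j+1}\le\kappa|y|_j\quad(y\in L_j),\qquad |x'(y)|\le|y|_k\quad(y\in L_k).
\]
\end{lemma}

\begin{proof}
Put $S_j=T_j/\kappa$. Choose strictly positive vectors $u_j\in L_j$ with $u_1\ge|x|$ and $\sum_j\|u_j\|\le R$. Given finite, possibly empty, families $Y_j$ of vectors of $L_j$, let $r_1=0$ and
\[
s_j=\Big(\sum_{y\in Y_j}|y|^2\Big)^{1/2},\qquad r_{j+1}=\Big(\sum_{y\in Y_j}|S_jy|^2\Big)^{1/2},\qquad t=\sum_{y\in Y_k}|x'(y)|^2 .
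\]
Put $c_j=s_j^2-r_j^2$. The points $(c_1,\dots,c_k,t)$ obtained in this way form a convex cone $\mathcal C$ in a finite dimensional real vector space, since families can be joined and rescaled.

Suppose that $c_j\le u_j^2$ for all $j$. Then $s_j\le r_j+u_j$, and $\|r_{j+1}\|\le\|s_j\|$ by \eqref{kriv}. By induction, $\|s_k\|\le\sum_j\|u_j\|\le R$. Minkowski's inequality now gives
\[
t^{1/2}\le\sum_a|x'(a)|s_k(a)\le\|s_k\|\le R.
\]
Therefore $\mathcal C$ does not meet the open convex set
\[
\mathcal O=\{(c_1,\dots,c_k,t):c_j(a)<u_j(a)^2\text{ for all }j,a,\ \ t>R^2\}.
\]
So there is a nonzero functional $\sum_j\langle w_j,c_j\rangle-\tau t$ that is nonnegative on $\mathcal C$ and negative on $\mathcal O$. The shape of $\mathcal O$ forces $w_j\ge0$, $\tau\ge0$ and $\sum_j\langle w_j,u_j^2\rangle\le\tau R^2$. If $\tau$ were zero, all the $w_j$ would vanish, so we may take $\tau=1$. Then $|x|_1\le R$. The other two estimates follow by evaluating the functional at the point of $\mathcal C$ for which $Y_j=\{y\}$ and the remaining families are empty.
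\end{proof}

Let $E_1,\dots,E_n$ be finite dimensional. A \emph{chain of length $k\ge1$} on these spaces consists of finite lattices $L^i_j$, contractions
\[
E_i\xrightarrow{\;T^i_0\;}L^i_1\xrightarrow{\;T^i_1\;}L^i_2\longrightarrow\cdots\longrightarrow L^i_k\xrightarrow{\;T^i_k\;}\K\qquad(i=1,\dots,n),
\]
and multipliers $M_j$ on $L^1_j\otimes\dots\otimes L^n_j$ for $j=1,\dots,k$. Writing $\mathbf T_j=T^1_j\otimes\dots\otimes T^n_j$, we identify the chain with the linear form
\[
\Phi=\mathbf T_kM_k\mathbf T_{k-1}\cdots\mathbf T_1M_1\mathbf T_0\quad\text{on }\otimes_iE_i .
\]

\begin{lemma}\label{chain}
Every chain $\Phi$ of length $k$ satisfies
\[
|\Phi(x_1\otimes\dots\otimes x_n)|\le\kappa^{n(k-1)}\|x_1\|\cdots\|x_n\|.
\]
\end{lemma}

\begin{proof}
Assume $\|x_i\|\le1$ and fix $R>1$. For each $i$, apply Lemma~\ref{weights} to the lattices $L^i_j$, with $x=T_0^ix_i$ and $x'=T^i_k$. This gives weights $w^i_j$. On $\otimes_iL^i_j$ consider the seminorm defined by
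\[
[z]_j^2=\sum_{a_1,\dots,a_n}w^1_j(a_1)\cdots w^n_j(a_n)\,|z(a_1,\dots,a_n)|^2 .
\]
Multipliers do not increase it, and $[\mathbf T_0(x_1\otimes\dots\otimes x_n)]_1\le R^n$. Using the estimates of Lemma~\ref{weights} in one variable at a time, we get $[\mathbf T_jz]_{j+1}\le\kappa^n[z]_j$ for $1\le j<k$, and $|\mathbf T_kz|\le[z]_k$. Hence $|\Phi(x_1\otimes\dots\otimes x_n)|\le\kappa^{n(k-1)}R^n$. Let $R\to1$.
\end{proof}

For part (3) we use Fremlin's tensor product of real Banach lattices (\cite{Fr}; see \cite{Sche} for $n>2$). It is an Archimedean vector lattice $G$ containing $\otimes_iE_i$, in which $|\otimes_ix_i|=\otimes_i|x_i|$. Replacing the $E_i$ by sublattices replaces $G$ by a sublattice. For each $g\in G$ there are $u_i\in E_i^+$ and $z_l\in\otimes_iE_i$ with
\begin{equation}\label{frem}
|g-z_l|\le l^{-1}\,u_1\otimes\dots\otimes u_n\qquad(l\in\mathbb N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{pres}]
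On finite dimensional spaces, define
\[
\omega(z)=\sup\big\{\kappa^{-n(k-1)}|\Phi(z)|:\ k\ge1,\ \Phi\text{ a chain of length }k\big\}.
\]
Lemma~\ref{chain} gives $\omega\le\pi$. The chains of length one with $L^i_1=\K$ give $\omega\ge\varepsilon$. A chain composed with a tensor product of contractions is a chain of the same length, so $\omega$ has the metric mapping property. We extend $\omega$ to all Banach spaces by finite generation.

Suppose that the $E_i$ are finite lattices and $M$ is a multiplier on their product. If $\Phi$ is a chain of length $k$, then $\Phi M$ is a chain of length $k+1$: its first lattices are the $E_i$, its first operators are the identities, and its first multiplier is $M$. Consequently,
\begin{equation}\label{mult}
\omega(Mz)\le\kappa^n\omega(z).
\end{equation}

(1) The span of the first $d$ basis vectors of $E_i$ is a finite lattice, and it is the range of a projection of norm one. So \eqref{mult} holds in $(\otimes_iE_i,\omega)$ for all finite linear combinations of monomials. These are dense, because $\omega\le\pi$.

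(2) Necessity follows from Remark~\ref{down}. Conversely, let $Z$ be a finite dimensional subspace of $\otimes_iE_i$. By finite generation and compactness, there are finite dimensional $F_i\subset E_i$ such that $Z\subset\otimes_iF_i$ and $\omega(z,\otimes_iF_i)\le2\omega(z,\otimes_iE_i)$ on $Z$. Factor each inclusion $F_i\to E_i$ through a finite lattice $L_i$. Then the inclusion of $Z$ factors through $(\otimes_iL_i,\omega)$, with a bound independent of $Z$. By \eqref{mult}, this last space is $\kappa^n$-isomorphic to a finite lattice. A small perturbation handles finite dimensional subspaces of the completion.

(3) Let $z,z'\in\otimes_iE_i$ and $u=\otimes_iu_i$ with $u_i\ge0$. We claim that
\begin{equation}\label{mono}
|z|\le|z'|+u\ \text{ in }G\quad\Longrightarrow\quad\omega(z)\le\kappa^n\Big(\omega(z')+\prod_i\|u_i\|\Big).
\end{equation}
By local reflexivity, a finitely generated norm does not change when the factors are embedded in their biduals \cite[13.3]{DF}. So, to prove the claim, we may assume that the $E_i$ are Dedekind complete. Take finite dimensional $F_i\subset E_i$ with $z,z',u\in\otimes_iF_i$. Choose $v_i\ge0$ generating an ideal that contains $F_i$, and put $v=\otimes_iv_i$.

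Let $\eta>0$. Freudenthal's spectral theorem, applied to a basis of $F_i$, gives a finite lattice $L_i\ni v_i$ spanned by disjoint components of $v_i$, and a linear map $J_i:F_i\to L_i$ with $|J_ix-x|\le\eta\|x\|v_i$. Let $J=\otimes_iJ_i$. Then
\[
|Jz|\le|Jz'|+|Ju|+O(\eta)\,v .
\]
This inequality takes place in $\otimes_iL_i$, where the order of $G$ is the coordinatewise one. Hence $Jz=M_1Jz'+M_2Ju+O(\eta)M_3v$ for suitable multipliers $M_1,M_2,M_3$. Since $\|J_i\|\le1+\eta\|v_i\|$ and $\pi(z-Jz)=O(\eta)$, estimate \eqref{mult} yields
\[
\omega(z,\otimes_iE_i)\le\omega(Jz,\otimes_iL_i)+O(\eta)\le\kappa^n\Big(\omega(z',\otimes_iF_i)+\prod_i\|u_i\|\Big)+O(\eta).
\]
Letting $\eta\to0$ and taking the infimum over the $F_i$ proves \eqref{mono}.

Now take $g\in G$ and $(z_l)$ as in \eqref{frem}. By \eqref{mono} with $z'=0$, the sequence $(z_l)$ converges in $(\wt_iE_i,\omega)$, and its limit $\iota g$ does not depend on the choices made. The map $\iota$ is linear and extends the identity of $\otimes_iE_i$. Passing to the limit in \eqref{mono} shows that $|h|\le|g|$ implies $\omega(\iota h)\le\kappa^n\omega(\iota g)$. By the Riesz decomposition property,
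\[
\|g\|=\sup\{\omega(\iota h):|h|\le|g|\}
\]
is a lattice seminorm on $G$, and $\omega(\iota g)\le\|g\|\le\kappa^n\omega(\iota g)$. Divide by its null ideal and complete. The result is a Banach lattice, which $\iota$ maps isomorphically onto $(\wt_iE_i,\omega)$.

(4) On symmetric tensors we have $\varepsilon_s\le\varepsilon\le\omega\le\pi\le\pi_s$, so the restriction is an s-tensor norm. The symmetric monomials span a dense subspace, and they are disjointly supported blocks of the full monomials. Now apply (1).
\end{proof}

\begin{remark}\label{const}
The constant must grow exponentially with $n$. Suppose that $\alpha(Mz)\le C\alpha(z)$ for all multipliers on products of $n$ finite lattices. Let $\mathbf 1=(1,\dots,1)$. Applying multipliers to $\mathbf 1\otimes\dots\otimes\mathbf 1$, first as a vector and then as a functional, we get $\alpha(z)\le C\|z\|_\infty$ on $\otimes^n\ell_\infty^m$ and $\|z\|_1\le C\alpha(z)$ on $\otimes^n\ell_1^m$. Hence $\|A^{\otimes n}:\ell_\infty^{m^n}\to\ell_1^{m^n}\|\le C^2$ for every contraction $A:\ell_\infty^m\to\ell_1^m$. Grothendieck's inequality for $A^{\otimes n}$, applied to tensor products of unit vectors $\xi_a,\zeta_b$ of a Hilbert space, gives $|\sum A(a,b)\langle\xi_a,\zeta_b\rangle|^n\le\kappa C^2$. Taking the supremum, $C\ge\kappa^{(n-1)/2}$. In particular, no tensor norm preserves $1$-unconditionality. We have not determined the best constant within $[\kappa^{(n-1)/2},\kappa^n]$.
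\end{remark}

One might hope for a test symmetric to Theorem~\ref{test}, in which the three conditions $(T_p)$ together imply preservation. There is no such test. On finite dimensional spaces, let
\[
\mu(z)=\sup\big\{\|(A_1\otimes\dots\otimes A_n)z\|_1:\ A_i:E_i\to\ell_1^N\text{ contractions},\ N\in\mathbb N\big\}.
\]
This is the norm of multiple $1$-summing forms studied in \cite{DP}. We do not claim that its failure to preserve unconditionality is new. We include a proof because it shows that Theorem~\ref{pres} requires a different norm.

\begin{proposition}
The norm $\mu$ satisfies $(T_1)$, $(T_2)$ and $(T_\infty)$, but there is a space $E$ with unconditional basis such that $(\wt^nE,\mu)$ fails the Gordon-Lewis property.
\end{proposition}

\begin{proof}
Chains of length one show that $\mu\le\omega$, and $\omega$ satisfies the three conditions. Also $\mu=\pi$ on $\otimes^n\ell_1$, and $\sigma_2\le2^{n/2}\mu$ on $\otimes^n\ell_2$ by Khintchine's inequality. So $\mu$ satisfies them too.

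Let $d=k^2$ and $F_k=\ell_2^k(\ell_1^d)$, with basis $(e_{js})$. Let $I=\{1,\dots,k\}\times\{\pm1\}^d$. In $\ell_1(I)\otimes F_k$ consider
\[
z_+=\frac1{|I|d}\sum_{(j,\theta)\in I}e_{(j,\theta)}\otimes\sum_{s=1}^de_{js},\qquad
z_-=\frac1{|I|d}\sum_{(j,\theta)\in I}e_{(j,\theta)}\otimes\sum_{s=1}^d\theta_se_{js}.
\]
Their coefficients differ only in sign. We show that $\mu(z_+)\ge1$ and $\mu(z_-)\le4/\sqrt k$. Once we fix a basis vector in the other $n-2$ factors, Theorem~\ref{known}(a) then gives the result for $E=(\bigoplus_kF_k)_{\ell_1}$.

Note that $\mu(\sum_\iota e_\iota\otimes y_\iota)=\sup_B\sum_\iota\|By_\iota\|_1$, where $B:F_k\to\ell_1^N$ runs over the contractions. The map sending $e_{js}$ to the $j$th Rademacher function in $L_1(\{\pm1\}^k)$ is a contraction, so $\mu(z_+)\ge1$.

Now let $B$ be any contraction, and put $a_{js}(t)=|(Be_{js})(t)|$. We use a truncation in the manner of Kwapie\'n and Sch\"utt \cite{KS}. Let $s_1,\dots,s_k$ be independent and uniform in $\{1,\dots,d\}$, and put $b(t)=\EE\max_ja_{js_j}(t)$. Averaging $\|B(\sum_j\pm e_{js_j})\|_1\le\sqrt k$ over the signs and over the $s_j$ gives $\sum_tb(t)\le\sqrt k$.

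Fix $t$. With probability at least $1/2$, all the $a_{js_j}$ are at most $2b$. Considering the disjoint events in which exactly one of them exceeds $2b$, we get by independence $b\ge\frac1{2d}\sum_{a_{js}>2b}a_{js}$. Therefore
\[
\sum_j\Big(\sum_sa_{js}^2\Big)^{1/2}\le2db+2bk\sqrt d=4db .
\]
Since $\EE_\theta|\sum_s\theta_s(Be_{js})(t)|\le(\sum_sa_{js}(t)^2)^{1/2}$, it follows that $\mu(z_-)\le4d\sqrt k/(kd)=4/\sqrt k$.
\end{proof}

\section{Unconditionality in ideals of polynomials}

We begin with the form that Theorem~\ref{test} takes for ideals.

\begin{proposition}
Let $\QQ^n$ be a Banach ideal of polynomials with $\sup_mgl(\QQ^n(\ell_p^m))=\infty$ for $p=1,2,\infty$. (For maximal ideals, it is enough that none of the conditions $(T_p)$ hold.) Then $\QQ^n(E)$ fails the Gordon-Lewis property for every infinite dimensional $E$.
\end{proposition}

\begin{proof}
If $\QQ^n(E)$ has the property, so do $E'$ and $E$, by Remark~\ref{down}. By Lemma~\ref{tri}, $E$ contains some $(\ell_p^m)_m$ uniformly complemented. Then the spaces $\QQ^n(\ell_p^m)$ are uniformly complemented in $\QQ^n(E)$, a contradiction.
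\end{proof}

The hypothesis is verified in \cite[Section 3]{CG} for the extendible polynomials, and for the $r$-dominated, $r$-integral and $r$-factorable polynomials with $n\le r<\infty$. So none of these ideals has the Gordon-Lewis property on any infinite dimensional space.

The proposition does not apply to $\PP^n$, since $\PP^n(\ell_1)$ has the Gordon-Lewis property. Here the obstruction, as Defant and Kalton discovered, is separability. Write $P_m(x)=\sum_{j=1}^mx_j^n$.

\begin{theorem}\label{dineen}
Let $\QQ^n$ be a maximal Banach ideal of polynomials that satisfies neither $(T_2)$ nor $(T_\infty)$, and such that $\sup_m\|P_m\|_{\QQ^n(\ell_p)}<\infty$ for some $p>1$. Let $E$ be an infinite dimensional Banach space.
\begin{enumerate}
\item If $E$ has l.u.st., then $\QQ^n(E)$ fails the Gordon-Lewis property or contains $\ell_\infty$.
\item With no assumption on $E$, the space $\QQ^n(E)$ is not isomorphic to a complemented subspace of a separable Banach lattice. In particular, it has no unconditional basis.
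\end{enumerate}
Both statements hold for $\QQ^n=\PP^n$, for every $n\ge2$.
\end{theorem}

In \cite[Section 3]{CG}, the absence of an unconditional basis is obtained for $p=2$ when $E$ or $E'$ has one. That proof relies on \cite[Proposition 3.2]{DK}, which extracts a subsequence of the basis with a lower $\ell_2$-estimate. The following theorem replaces this step. It refines the trichotomy of Johnson and Tzafriri \cite{JT}, and the idea of producing complemented Euclidean subspaces from Rademacher averages of disjoint vectors comes from \cite{Tz,JT,DK}.

\begin{theorem}\label{struct}
Let $X$ be an infinite dimensional complemented subspace of a Banach lattice. At least one of the following holds:
\begin{enumerate}
\item[(a)] $X$ contains $(\ell_1^m)_m$ uniformly complemented;
\item[(b)] $X$ contains $(\ell_2^m)_m$ uniformly complemented;
\item[(c)] $X$ contains a normalized sequence that is weakly $p$-summable for every $p>1$.
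\end{enumerate}
\end{theorem}

We use two results of Figiel, Johnson and Tzafriri \cite{FJT}; see also \cite[Propositions 1.c.6 and 1.c.8]{LT} and their proofs. First, a complemented subspace of a real Banach lattice that does not contain $c_0$ is isomorphic to a complemented subspace of an order continuous lattice. Second, if a separable subspace $Y$ of an order continuous lattice does not embed in an $L_1$-space, there are normalized $y_k\in Y$ and pairwise disjoint $x_k$ in the lattice with $\|x_k-y_k\|\to0$.

\begin{proof}
If $X$ contains $c_0$, then (c) holds. So assume that it does not, and that (a) and (b) fail. Since (a) fails, $X'$ has finite cotype. Since $X$ has the Gordon-Lewis property, Lemma~\ref{tri} shows that it contains the spaces $\ell_\infty^m$ uniformly. Thus it has a separable subspace that does not embed in an $L_1$-space.

For the moment regard $X$ as a real space. By the two results above, after an equivalent renorming, $X$ is the range of a projection $Q$ on an order continuous lattice $L$. Moreover, there are normalized $y_k\in X$ and pairwise disjoint $x_k\in L$ with $\sum_k\|x_k-y_k\|\le1/2$. For finite $A\subset\mathbb N$ write $x_A=\sum_{k\in A}x_k$. We claim that
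\begin{equation}\label{slow}
\sup_A\|x_A\|/|A|^\delta<\infty\qquad\text{for every }0<\delta<1 .
\end{equation}
The claim implies (c). Indeed, for $\varphi\in B_{L'}$, disjointness gives $\sum_{k\in A}|\varphi(x_k)|\le\|x_A\|$. So the decreasing rearrangement of $(|\varphi(x_k)|)$ is $O(k^{\delta-1})$ for every $\delta$. Hence $(x_k)$, and with it $(y_k)$, is weakly $p$-summable for every $p>1$. This property does not depend on the scalar field.

Suppose that \eqref{slow} fails for some $\delta$, and fix $m$. Choose $A$ maximizing $\|x_A\|/|A|^\delta$ among the nonempty subsets of a long initial interval of $\mathbb N$. Put $\lambda=\|x_A\|$ and $N=|A|$. If the interval is long enough, $\lambda$ is as large as we please, and so is $N\ge2\lambda/3$. We arrange that $\lambda\ge4\|Q\|$ and $N\ge2^m$. Let $\rho$ be the uniform probability on $A$. By maximality,
\begin{equation}\label{record}
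\|x_B\|\le\lambda\,\rho(B)^\delta\qquad(B\subset A).
\end{equation}

\emph{An estimate in $L$.} Let $q=2/\delta$. For $t\in\mathbb R^A$, disjointness, \eqref{record} and Chebyshev's inequality give
\begin{equation}\label{up}
\Big\|\sum_{k\in A}t_kx_k\Big\|=\Big\|\sum_{k\in A}|t_k|x_k\Big\|\le\lambda\int_0^\infty\rho(|t|>s)^\delta\,ds\le2\lambda\|t\|_{L_q(\rho)} .
\end{equation}

\emph{An estimate in $X'$.} Take $f\in B_{L'}$ with $f(x_A)=\lambda$. Let $f_k$ be the composition of $f$ with the projection onto the band generated by $x_k$. These bands are pairwise disjoint, so
\[
\Big\|\sum_{k\in A}t_kf_k\Big\|_{L'}\le\|t\|_\infty,\qquad f_k(x_l)=\delta_{kl}f(x_k).
\]
Apply Theorem~\ref{local}(b) and Pietsch's theorem to the operator $\ell_\infty^A\to X'$, $t\mapsto\sum t_kf_k|_X$. We get $2\le r<\infty$ and $c$, depending only on $X$, and a probability $\nu$ on $A$, such that $\|\sum t_kf_k\|_{X'}\le c\|t\|_{L_r(\nu)}$.

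Put $H=2^{1/\delta}$, $B=\{k\in A:\nu(\{k\})>H/N\}$ and $D=A\setminus B$. Then $\rho(B)\le1/H$, so $\|x_B\|\le\lambda/2$ by \eqref{record}. Consequently,
\begin{equation}\label{dual}
f(x_D)\ge\lambda/2,\qquad\Big\|\sum_{k\in D}t_kf_k\Big\|_{X'}\le cH^{1/r}\|t\|_{L_r(\rho)} .
\end{equation}

\emph{Euclidean subspaces.} Since $N\ge2^m$, there is a map $k\mapsto(\epsilon_1(k),\dots,\epsilon_m(k))$ from $A$ to $\{\pm1\}^m$ that takes each value at most $2N/2^m$ times. By Khintchine's inequality, $\|\sum_ja_j\epsilon_j\|_{L_s(\rho)}\le2\sqrt s\,\|a\|_2$ for $s\ge2$. Define
\[
u_j=\lambda^{-1}Q\sum_{k\in A}\epsilon_j(k)x_k\in X,\qquad\varphi_j=\sum_{k\in D}\epsilon_j(k)f_k\in B_{L'} .
\]
By \eqref{up} and \eqref{dual}, the operators $U:\ell_2^m\to X$, $Ua=\sum_ja_ju_j$, and $V:X\to\ell_2^m$, $Vx=(\varphi_j(x))_j$, have norm at most some $C$ independent of $m$. Since $(Q-id)x_k=(Q-id)(x_k-y_k)$, we have $\sum_k\|Qx_k-x_k\|\le\|Q\|$. Therefore
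\[
\varphi_j(u_j)\ge\lambda^{-1}\big(f(x_D)-\|Q\|\big)\ge1/4,
\]
and $|\tr(VU)|\ge m/4$. If $X$ is complex, extend $U$ complex linearly, and replace each $\varphi_j|_X$ by the complex functional of which it is the real part. This at most doubles $C$, and the bound for the trace persists.

The singular values of $VU$ are at most $C^2$, and their sum is at least $m/4$. So at least $m/(8C^2)$ of them are $\ge1/8$. It follows that $\ell_2^l$ is $8C^2$-complemented in $X$ for some $l\ge m/(8C^2)$. As $m$ was arbitrary, (b) holds. This contradiction proves \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dineen}]
(1) Suppose that $E$ has l.u.st.\ and $\QQ^n(E)$ has the Gordon-Lewis property. Then $E'$ has l.u.st.\ and is complemented in $E'''$, so it is isomorphic to a complemented subspace of a Banach lattice. Apply Theorem~\ref{struct} to $X=E'$.

In cases (a) and (b), $E$ contains $(\ell_\infty^m)_m$ or $(\ell_2^m)_m$ uniformly complemented. By Theorem~\ref{known}(c), $\QQ^n$ would satisfy $(T_\infty)$ or $(T_2)$. So we are in case (c): there are normalized $y_k\in E'$ such that $Tx=(y_k(x))_k$ defines an operator $T:E\to\ell_p$.

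Let $C=\sup_m\|P_m\|_{\QQ^n(\ell_p)}$. Evaluating $P_m$ at $m^{-1/p}(1,\dots,1)$ shows that $p\le n$. Hence $Sa=\sum_ka_ky_k^n$ converges pointwise on $E$ for every $a\in\ell_\infty$. If $a$ is finitely supported and $0\le a_k\le1$, then $Sa=P_m\circ\Delta\circ T$ for large $m$, where $\Delta$ is the diagonal contraction with entries $a_k^{1/n}$. Thus $\|Sa\|_{\QQ^n(E)}\le C\|T\|^n$. On a finite dimensional subspace of $E$ the series converges in every norm, so maximality extends this bound to all $a$ with $0\le a_k\le1$.

By linearity, $S:\ell_\infty\to\QQ^n(E)$ is bounded, and $\|Se_k\|\ge\|y_k\|^n=1$ for all $k$. By Rosenthal's theorem \cite{Ro}, an operator on $\ell_\infty$ that is bounded below on the unit vectors is an isomorphism on $\ell_\infty(M)$ for some infinite $M\subset\mathbb N$. So $\QQ^n(E)$ contains $\ell_\infty$.

(2) Suppose that $\QQ^n(E)$ is isomorphic to a complemented subspace of a separable Banach lattice. Then it has l.u.st., and so do $E'$ (by Remark~\ref{down}) and $E$. It also has the Gordon-Lewis property. By (1) it contains $\ell_\infty$, which contradicts separability.

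Finally, $\PP^n$ is maximal, and $\|P_m\|_{\PP^n(\ell_2)}=1$ while $\|P_m\|_{\PP^n_{HS}(\ell_2)}=\sqrt m$. So $\PP^n$ fails $(T_2)$. It also fails $(T_\infty)$, because $\varepsilon_s$ and $\pi_s$ are not equivalent on $\otimes^{n,s}c_0$.
\end{proof}

For ideals that are dual to an injective or projective norm, the answer to Dineen's question is now complete.

\begin{corollary}
Let $\beta$ be an injective or projective s-tensor norm of order $n$. The space $(\wt^{n,s}E,\beta)'$ has an unconditional basis for some infinite dimensional $E$ if and only if $\beta\sim\varepsilon_s$.
\end{corollary}

\begin{proof}
Nontrivial norms are excluded by Corollary~\ref{injproj} and the self-duality of the Gordon-Lewis property. The norm $\pi_s$ is excluded by Theorem~\ref{dineen}. On the other hand, $(\wt^{n,s}c_0,\varepsilon_s)'$ is isomorphic to $\ell_1$.
\end{proof}

\begin{remark}\label{open}
We do not know whether l.u.st.\ can be omitted from Theorem~\ref{dineen}(1). Thus we have not excluded an infinite dimensional $E$ for which $\PP^n(E)$ is separable and has the Gordon-Lewis property. Such a space $E$ would have the Gordon-Lewis property but not l.u.st.
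\end{remark}

\end{document}
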